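\documentclass[11pt,leqno]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amsfonts,amsthm}
\DeclareMathOperator*{\esssup}{ess\,sup}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}_{T_i}(\lambda)}

\title{A Short Proof of the Optimal Stopping Representation for
Penalized Backward Stochastic Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of Liang's theorem that the solution of
a penalized backward stochastic differential equation (BSDE) is the
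value of an optimal stopping problem restricted to Poisson arrival
times. Summing the penalty over the arrivals, instead of integrating it
in time, produces a martingale, and one application of optional
sampling proves the theorem. No dynamic programming, discrete-time
reduction, It\^o formula or uniqueness argument is needed. The same
computation identifies all optimal stopping times and solves the
corresponding Dynkin game.
\end{abstract}

\section{Introduction}

Penalized BSDEs were used by El Karoui et al \cite{EK} to construct
solutions of reflected BSDEs, which are the values of optimal stopping
problems. Liang \cite{Liang} discovered that the penalized equation
solves a stopping problem of its own, in which the player has to wait
for the arrivals of an independent Poisson process. Our purpose is to
derive this theorem, in its full generality, from the formula for the
mean of a Poisson sum and Doob's optional sampling theorem.

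Fix $T>0$ and $\lambda>0$. On a probability space
$(\Omega,\cF,\mathbf{P})$, take a complete right-continuous filtration
$\mathbb{F}=\{\cF_t\}_{t\geq0}$ and a $d$-dimensional
$\mathbb{F}$-Brownian motion $W$. The penalized BSDE with terminal
value $\xi$, driver $f$ and obstacle $S$ is
\begin{equation}\label{bsde}
Y^\lambda_t=\xi+\int_t^Tf_s(Y^\lambda_s,Z^\lambda_s)\,ds
+\lambda\int_t^T(S_s-Y^\lambda_s)^+\,ds-\int_t^TZ^\lambda_s\,dW_s,
\quad t\in[0,T].
\end{equation}
The hypotheses on the data are those of \cite{Liang}.

\begin{assumption}\label{ass}\leavevmode
\begin{itemize}
\item $\xi$ is $\cF_T$-measurable and $\E[|\xi|^2]<\infty$;
\item $f$ is $\mathbb{F}$-progressively measurable, uniformly Lipschitz
in $(y,z)$, and satisfies $\E[\int_0^T|f_s(0,0)|^2ds]<\infty$;
\item $S$ is continuous and $\mathbb{F}$-adapted, with
$\E[\sup_{s\leq T}|S_s|^2]<\infty$.
\end{itemize}
\end{assumption}

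As usual, a solution is an $\mathbb{F}$-progressively measurable pair
with $Y^\lambda$ continuous and
$\E[\sup_{s\leq T}|Y^\lambda_s|^2+\int_0^T|Z^\lambda_s|^2ds]<\infty$.
In the Brownian filtration there is exactly one, by Pardoux and Peng
\cite{PP}.

Next, take a Poisson process of intensity $\lambda$, independent of
$\mathbb{F}$, with arrival times $T_1<T_2<\cdots$ and augmented natural
filtration $\{\cH_t\}_{t\geq0}$. Put $T_0=0$, $\cG_t=\cF_t\vee\cH_t$
and $\mathbb{G}=\{\cG_t\}_{t\geq0}$. Let $M$ be the number of arrivals
up to time $T$, so that $T_{M+1}$ is the first arrival after $T$. For a
player who starts at $t$ and stops at $\tau$, the reward is
\[
R_t(\tau)=\int_t^{\tau\wedge T}f_s(Y^\lambda_s,Z^\lambda_s)\,ds
+S_\tau\one_{\{\tau<T\}}+\xi\one_{\{\tau\geq T\}}.
\]

\begin{theorem}[{Liang \cite[Theorem 1.2]{Liang}}]\label{main}
Let Assumption \ref{ass} hold, and let $(Y^\lambda,Z^\lambda)$ solve
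\eqref{bsde}. Fix $t\in[0,T]$ and an integer $i\geq1$, and put
$B=\{T_{i-1}\leq t<T_i\}$. Let $\cR$ consist of the
$\mathbb{G}$-stopping times that on $B$ have the form $\tau=T_N$, with
a random index $i\leq N\leq M+1$. Then
\begin{equation}\label{value}
Y^\lambda_t=\esssup_{\tau\in\cR}\E[R_t(\tau)\mid\cG_t]
\quad\text{a.s. on }B,
\end{equation}
and the supremum is attained at
\begin{equation}\label{taustar}
\tau^*=\inf\{T_n:\ n\geq i,\ T_n\leq T,\
Y^\lambda_{T_n}\leq S_{T_n}\}\wedge T_{M+1}.
\end{equation}
\end{theorem}

We have made two conventions explicit. The constraint on $\tau$ is
imposed on $B$, where $i\leq M+1$ always holds; since $B\in\cG_t$, the
values of $\tau$ elsewhere do not affect \eqref{value}. Also, only
arrivals up to $T$ are tested in \eqref{taustar}, because $Y^\lambda$
and $S$ live on $[0,T]$, and $\inf\emptyset=\infty$.

The usual verification argument for reflected BSDEs does not apply as
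it stands, because $Y^\lambda$ need not dominate $S$. Our remedy is to
replace the penalty $\lambda\int(S-Y^\lambda)^+ds$ by the sum of
$(S-Y^\lambda)^+$ over the arrivals, which has the same conditional
mean. When the player stops at an arrival, the last term of this sum
raises $Y^\lambda$ to $\max\{Y^\lambda,S\}$. Domination is thus
restored at exactly the times when it is needed.

Stopping at Poisson times originates with Dupuis and Wang \cite{DW}.
The proofs of Theorem \ref{main} and its variants known to us all
proceed from one arrival to the next. Liang \cite{Liang} derives a
one-step recursion for $Y^\lambda$, matches it with the dynamic
programming equation of an auxiliary discrete problem, and treats
nonlinear drivers by a further uniqueness argument. This approach is
adapted to an infinite horizon by Liang and Wei \cite{LW}, and to games
by Liang and Sun \cite{LS}. Liang et al \cite{LWWX} handle more general
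recursive rewards with jumps by decomposing the equation between
consecutive arrivals. For Hunt processes, Lange and Ralph \cite{LR}
combine a resolvent fixed point with truncation at the $n$th arrival
and policy improvement; they use the mean of a Poisson sum to obtain a
priori bounds.

Closest to ours in technique is an argument of Fuhrman et al
\cite[Section 3]{FPZ}. They compensate a process with a single jump to
write the penalized solution as an expected reward plus a nonnegative
remainder. Their player controls the intensity of that jump by a change
of measure, and does not choose among given arrivals. The general idea
of dominating a reward pathwise by a martingale is also well known; see
Davis and Karatzas \cite{DK}, Rogers \cite{Rogers}, and Haugh and Kogan
\cite{HK}. Our contribution is the explicit martingale
\eqref{martingale} below, and the observation that it makes the
recursion over arrivals unnecessary.

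Section \ref{sec:proof} contains the whole proof of Theorem \ref{main}.
Sections \ref{sec:optimal} and \ref{sec:game} give two applications of
the argument, and Section \ref{sec:conclusion} compares it with the
original proof.

\section{Proof of Theorem \ref{main}}\label{sec:proof}

We drop the superscript $\lambda$ and write
\[
g_s=f_s(Y_s,Z_s),\qquad h_s=(S_s-Y_s)^+.
\]
By Assumption \ref{ass} and the square integrability of $(Y,Z)$, the
variables $\int_0^T|g_s|ds$, $\int_0^Th_sds$ and $R_t(\tau)$ are
integrable. We discard the null event that an arrival equals $T$.

\subsection{The Martingale}

\begin{lemma}\label{lem}
The process
\begin{equation}\label{martingale}
V_t=Y_t+\int_0^tg_s\,ds+\sum_{0<T_n\leq t}h_{T_n},\qquad t\in[0,T],
\end{equation}
is a right-continuous $\mathbb{G}$-martingale.
\end{lemma}

\begin{proof}
Clearly $V$ is right-continuous and $\mathbb{G}$-adapted. The mean
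number of arrivals in a Borel set is $\lambda$ times its length, so
$\E[\sum_{t<T_n\leq T}\varphi(T_n)]=\lambda\int_t^T\varphi(s)ds$ for
every deterministic Borel $\varphi\geq0$ (Campbell's formula). The set
of arrivals in $(t,T]$ is independent of $\cF_T\vee\cH_t$, while the
path of $h$ is $\cF_T$-measurable. Hence
\begin{equation}\label{campbell}
\E\Big[\sum_{t<T_n\leq T}h_{T_n}\Bigm|\cF_T\vee\cH_t\Big]
=\lambda\int_t^Th_s\,ds.
\end{equation}
The case $t=0$ shows that $V$ is integrable. By \eqref{bsde},
\[
V_T-V_t=\Big(\sum_{t<T_n\leq T}h_{T_n}-\lambda\int_t^Th_s\,ds\Big)
+\int_t^TZ_s\,dW_s.
\]
The bracket has zero mean given $\cG_t\subset\cF_T\vee\cH_t$, by
\eqref{campbell}. The stochastic integral is $\cF_T$-measurable and has
zero mean given $\cF_t$. Since $\cH_t$ is independent of $\cF_T$, it
also has zero mean given $\cG_t$. Thus $V_t=\E[V_T\mid\cG_t]$.
\end{proof}

\subsection{The Representation}

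Let $\tau\in\cR$. On $B$, the time $\tau$ is an arrival later than $t$.
Evaluate \eqref{martingale} at $\tau\wedge T$ and at $t$, and separate
the term $h_\tau$ from the sum when $\tau<T$. Since $Y_T=\xi$, we get,
on $B$,
\begin{equation}\label{split}
\begin{split}
Y_t+V_{\tau\wedge T}-V_t
={}&\int_t^{\tau\wedge T}g_s\,ds+(Y_\tau+h_\tau)\one_{\{\tau<T\}}
+\xi\one_{\{\tau\geq T\}}\\
&+\sum_{t<T_n<\tau\wedge T}h_{T_n}.
\end{split}
\end{equation}
As $Y+h=S+(Y-S)^+$, the right-hand side equals $R_t(\tau)+D_t(\tau)$,
where
\[
D_t(\tau)=(Y_\tau-S_\tau)^+\one_{\{\tau<T\}}
+\sum_{t<T_n<\tau\wedge T}(S_{T_n}-Y_{T_n})^+\ \geq\ 0.
\]

The optional sampling theorem \cite[Theorem 1.3.22]{KS} says that a
right-continuous martingale on $[0,T]$ satisfies
$\E[V_\sigma\mid\cG_t]=V_t$ for every stopping time $\sigma$ with
values in $[t,T]$. Take $\sigma=(\tau\vee t)\wedge T$, which equals
$\tau\wedge T$ on $B\in\cG_t$. Then \eqref{split} gives
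\begin{equation}\label{loss}
Y_t=\E[R_t(\tau)\mid\cG_t]+\E[D_t(\tau)\mid\cG_t]
\quad\text{a.s. on }B.
\end{equation}
In particular $Y_t\geq\E[R_t(\tau)\mid\cG_t]$ a.s. on $B$, for every
$\tau\in\cR$.

Now consider $\tau^*$. It has the required form on $B$, and it is a
stopping time because
\[
\{\tau^*\leq s\}=\bigcup_{n\geq1}\{T<T_n\leq s\}\ \cup\
\bigcup_{n\geq i}\{T_n\leq s\wedge T,\ Y_{T_n}\leq S_{T_n}\}\in\cG_s.
\]
On $B$, its definition gives $Y>S$ at every arrival in
$(t,\tau^*\wedge T)$, and $Y_{\tau^*}\leq S_{\tau^*}$ if $\tau^*<T$.
So $D_t(\tau^*)=0$ on $B$, and \eqref{loss} becomes
$Y_t=\E[R_t(\tau^*)\mid\cG_t]$. This proves Theorem \ref{main}.\qed

\begin{remark}
The Lipschitz condition served only to provide a solution and to make
$g$ integrable. The proof is unchanged if $\int Z\,dW$ is replaced by
any right-continuous $\mathbb{F}$-martingale and $S$ is merely
progressively measurable, provided that $\xi$, $\sup_{s\leq T}|S_s|$
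and $\int_0^T(|g_s|+h_s)ds$ are integrable.
\end{remark}

\section{Application I: Optimal Stopping Times and Pathwise Duality}
\label{sec:optimal}

Identity \eqref{loss} gives the exact loss of any stopping rule. The
player loses $(Y-S)^+$ at the arrival that is accepted, and $(S-Y)^+$
at each arrival that is declined.

\begin{proposition}
In the setting of Theorem \ref{main}, the following hold.
\begin{enumerate}
\item[(i)] A time $\tau\in\cR$ attains the supremum in \eqref{value} if
and only if, a.s. on $B$, we have $Y\geq S$ at every arrival in
$(t,\tau\wedge T)$, and $Y_\tau\leq S_\tau$ when $\tau<T$.
\item[(ii)] Almost surely on $B$,
\[
Y_t=\max_{i\leq n\leq M+1}\big\{R_t(T_n)-(V_{T_n\wedge T}-V_t)\big\}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{loss}, $\tau$ is optimal if and only if $D_t(\tau)=0$ a.s. on
$B$, which is (i). Identity \eqref{split} is pathwise, so the $n$th
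term of the maximum equals $Y_t-D_t(T_n)$. This is at most $Y_t$, with
equality when $T_n=\tau^*$, which gives (ii).
\end{proof}

Part (ii) is the analogue for Poisson times of the dual formulas in
\cite{DK,HK,Rogers}.

\section{Application II: Dynkin Games}\label{sec:game}

The particular form of $h$ played no part in Lemma \ref{lem} or in
\eqref{split}. This yields a short proof of the saddle point theorem of
Liang and Sun \cite{LS} for a deterministic horizon.

Let $U\geq S$ be a second obstacle satisfying the conditions placed on
$S$. In this section $(Y,Z)$ solves \eqref{bsde} with $(S-Y)^+$
replaced by
\[
h=(S-Y)^+-(Y-U)^+,
\]
and again $g_s=f_s(Y_s,Z_s)$. If the maximizer stops at $\tau$ and the
minimizer at $\rho$, the payment is
\[
R_t(\tau,\rho)=\int_t^{\tau\wedge\rho\wedge T}g_s\,ds
+S_\tau\one_{\{\tau\leq\rho,\,\tau<T\}}
+U_\rho\one_{\{\rho<\tau,\,\rho<T\}}
+\xi\one_{\{\tau\wedge\rho\geq T\}}.
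\]
Define $\tau^*$ by \eqref{taustar}, and define $\rho^*$ in the same way
with $Y\geq U$ in place of $Y\leq S$.

\begin{proposition}
Let Assumption \ref{ass} hold. For all $\tau,\rho\in\cR$,
\[
\E[R_t(\tau,\rho^*)\mid\cG_t]\ \leq\ Y_t\ \leq\
\E[R_t(\tau^*,\rho)\mid\cG_t]\quad\text{a.s. on }B.
\]
\end{proposition}

\begin{proof}
Applying \eqref{campbell} to $h^+$ and $h^-$ shows that Lemma \ref{lem}
holds for the new $h$. We use \eqref{split} at the time
$\tau\wedge\rho$, noting that $S\leq Y+h\leq U$.

Suppose that $\rho=\rho^*$. Then $h\geq0$ at the arrivals in
$(t,\rho^*\wedge T)$, and $Y+h=U$ at $\rho^*$ if $\rho^*<T$. So the
right-hand side of \eqref{split} is at least $R_t(\tau,\rho^*)$.

Suppose instead that $\tau=\tau^*$. Then $h\leq0$ at the arrivals in
$(t,\tau^*\wedge T)$, and $Y+h=S$ at $\tau^*$ if $\tau^*<T$. So the
right-hand side is at most $R_t(\tau^*,\rho)$.

In both cases the left-hand side has conditional mean $Y_t$ on $B$, by
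optional sampling.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Liang's representation holds because the penalty term is the
compensator of the gains $(S-Y^\lambda)^+$ offered at the Poisson
arrivals. Table \ref{tab} shows what this observation does to each step
of the original proof.

\begin{table}[!htb]
\centering\small
\caption{The two proofs of Theorem \ref{main}}\label{tab}
\smallskip
\begin{tabular}{p{0.56\textwidth}p{0.34\textwidth}}
\hline\hline
Step in \cite[Section 2]{Liang} & Present proof\\
\hline
It\^o's formula and the one-step recursion
 & mean of a Poisson sum, \eqref{campbell}\\
Auxiliary discrete problem and dynamic programming & not needed\\
Uniqueness for the recursion & not needed\\
Discrete martingale, pasted with the first step
 & optional sampling, \eqref{loss}\\
Passage from linear to nonlinear drivers & not needed\\
\hline
\end{tabular}
\end{table}

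\end{document}
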